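# A sharp Hölder estimate for the mod 2 chain of an integral varifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** White proved that if integral varifolds converge with locally bounded first variation, and if their mod 2 boundaries converge, then their mod 2 flat chains converge to the chain of the limit. He left open whether the hypothesis on the boundaries is needed. We show that it is not, and we replace the convergence statement by an inequality. Under a bound on mass and first variation, the flat distance between the chains of two integral $m$-varifolds is at most a constant times the power $1/(m+1)$ of the bounded-Lipschitz distance between their weight measures. The exponent is optimal in every dimension and codimension.

## 1. Introduction

Let $1\le m<N$. An integral $m$-varifold $V$ in an open set $U\subset\mathbb R^N$ has a weight measure $\mu_V$ and a first variation $\delta V$. Reducing its multiplicity mod 2 gives a rectifiable mod 2 flat chain $[V]$. The map $V\mapsto[V]$ is not continuous from varifold convergence to flat convergence [W1, §2].

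### Previously known results

**Theorem (White [W1, Theorems 1.1 and 3.3]).** *Let integral varifolds $V_i$ converge to $V$ in $U$. Suppose that*

1. *$\limsup_i\|\delta V_i\|(\Omega)<\infty$ for every $\Omega\Subset U$, and*
2. *the boundaries $\partial[V_i]$ converge in the flat topology.*

*Then $[V_i]\to[V]$ in the flat topology.*

White writes: "I do not know whether hypothesis (2) is really necessary." His proof uses (2) to obtain flat compactness, and it gives no rate.

To my knowledge this is still the best result on the continuity of $V\mapsto[V]$. Allard's rectifiability and closure theorems [A1], on which it rests, have been extended to anisotropic energies [DDG, DP]. Those extensions describe the limit varifold and do not give flat convergence. Decay rates for the tilt-excess are known at almost every point of a fixed integral varifold [Me, KM], whereas we will need an integrated rate that is uniform in the varifold.

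### New results

We write $\mathbf M$ for mass, $\mathcal F$ for the mod 2 flat norm, and $\mathcal F_\Omega$ for the local flat seminorm of [W1, §5]:
$$\mathcal F(A)=\inf_S\{\mathbf M(A-\partial S)+\mathbf M(S)\},\qquad \mathcal F_\Omega(A)=\inf_S\{\mathbf M_\Omega(A-\partial S)+\mathbf M_\Omega(S)\}.$$
Here $S$ ranges over compactly supported chains, and $\mathbf M_\Omega$ is the mass in $\Omega$. Put
$$d_\Omega(V,W)=\sup\Big\{\int\varphi\,d(\mu_V-\mu_W):\ \varphi\in C^1_c(\Omega),\ |\varphi|\le1,\ |\nabla\varphi|\le1\Big\},$$
and $d=d_{\mathbb R^N}$. This distance involves only the weights, not the tangent planes.

**Theorem 1.** *Let $V,W$ be compactly supported integral $m$-varifolds in $\mathbb R^N$, and let $\Lambda\ge1$ satisfy*
$$(\mu_V+\mu_W+\|\delta V\|+\|\delta W\|)(\mathbb R^N)\le\Lambda .$$
*Then*
$$\mathcal F([V]-[W])\le C\,\Lambda\,d(V,W)^{\frac1{m+1}} .$$
*For $m\ge2$ the constant $C$ depends only on $N$. For $m=1$ it depends on $N$ and $\Lambda$.*

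**Theorem 2.** *Let $\Omega'\Subset\Omega$ be open and $\Lambda\ge1$. Let $V,W$ be integral $m$-varifolds in $\Omega$ with $(\mu_V+\mu_W+\|\delta V\|+\|\delta W\|)(\Omega)\le\Lambda$. Then*
$$\mathcal F_{\Omega'}([V]-[W])\le C\,\Lambda\,d_\Omega(V,W)^{\frac1{m+1}},$$
*where $C$ depends only on $N,\Omega',\Omega$, and also on $\Lambda$ if $m=1$.*

**Corollary 3.**

(a) *Hypothesis (2) can be deleted from White's theorem. Hypothesis (1) alone implies $[V_i]\to[V]$ and $\partial[V_i]\to\partial[V]$.*

(b) *For $m\ge2$, hypothesis (1) can also be weakened. Let $V_i,V$ be integral varifolds in $U$, each with locally finite first variation, and let $\mu_{V_i}\to\mu_V$. If*
$$\|\delta V_i\|(\Omega)\;d_\Omega(V_i,V)^{\frac1{m+1}}\to0\quad\text{for every open }\Omega\Subset U,$$
*then $[V_i]\to[V]$.*

**Theorem 4 (sharpness).** *There are constants $c>0$ and $\Lambda_0\ge 1$, depending only on $N$, with the following property. Suppose that $m\ge2$ and $\Lambda\ge1$, or that $m=1$ and $\Lambda=\Lambda_0$. Then there are pairs $V\ne W$ as in Theorem 1, with $d(V,W)$ arbitrarily small, such that*
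$$\mathcal F([V]-[W])\ge c\,\Lambda\,d(V,W)^{\frac1{m+1}}.$$

So the exponent is optimal for all $m<N$, and the linear dependence on $\Lambda$ is optimal for $m\ge2$. The same examples show that, for $m\ge2$, $\mathbf M(\partial[V])$ is not bounded in terms of $\Lambda$. Corollary 3(a) therefore cannot be proved by bounding the masses of the boundaries.

### Method

We first prove that the tangent planes are nearly constant at scale $\varepsilon$, with total error $O(\varepsilon^{1/m})$. This comes from Serre's determinant inequality [Se], applied to projections of the stress tensor onto $(m+1)$-dimensional subspaces. Projections of the stress tensor onto $m$-planes were used for Michael–Simon inequalities in [DP, FT].

We then deform the chains onto a randomly translated grid, as in White's deformation theorem [W2]. The coefficients of the deformed chain are parities of intersection numbers. We control them by a weak $L^1$ estimate, in the spirit of Allard's strong constancy lemma ([A2]; see also [DDG]). No step requires an upper bound on multiplicity.

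## 2. Notation and quoted results

All chains have coefficients mod 2. Put $n=N-m$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $N$. We identify a plane with the orthogonal projection onto it, and we use the Hilbert–Schmidt norm on matrices.

Write $\mu_V=\theta_V\mathcal H^m$, where the Borel function $\theta_V$ is integer valued and vanishes off a countable union of $C^1$ $m$-submanifolds. Let $T=T(x)$ be the approximate tangent plane. Regarding $\delta V$ as a vector measure, we have
$$\operatorname{div}(T\mu_V)=-\delta V.$$

We use the area formula and the standard properties of mod 2 chains: the homotopy formula, slicing, lower semicontinuity of mass, and the isoperimetric inequality ([Fl]; [Fe, 4.2.26]). We also use the following three results.

**(S) Serre's inequality** [Se, Theorem 2.3]. If $\Phi$ is a smooth, compactly supported field of symmetric positive semidefinite $(m+1)\times(m+1)$ matrices on $\mathbb R^{m+1}$, then
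$$\int(\det\Phi)^{1/m}\le C\Big(\int|\operatorname{div}\Phi|\Big)^{1+1/m}.$$

**(M) Monotonicity** ([A1, 5.1]; [Si, §40]). If $\|\delta V\|(B(x,r))\le\mu_V(B(x,r))$ for all $r\in(0,1)$, then $e^rr^{-m}\mu_V(B(x,r))$ is nondecreasing on $(0,1)$.

**(CZ) The Calderón–Zygmund theorem** [St, Chapter II]. An $L^2$-bounded convolution operator on $\mathbb R^m$ is of weak type $(1,1)$ if its kernel is $C^1$ away from the origin with gradient $O(|x|^{-m-1})$.

For $\varepsilon>0$ and $a\in\varepsilon\mathbb Z^N$, put $B_a=B(a,4N\varepsilon)$. These balls have overlap at most $C$.

## 3. A uniform rate for the tilt

**Proposition 5.** *Let $V$ be a compactly supported integral $m$-varifold with $\|\delta V\|(\mathbb R^N)\le\Lambda$, where $\Lambda>0$. For every $\varepsilon>0$ there are $m$-planes $P_a$, $a\in\varepsilon\mathbb Z^N$, such that*
$$\sum_a\int_{B_a}|T-P_a|^{2/m}\,d\mu_V\le C\big(\varepsilon^{1/m}\Lambda^{1+1/m}+\varepsilon\Lambda\big).$$

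*Proof.* Dilation by $1/\varepsilon$ multiplies mass by $\varepsilon^{-m}$ and first variation by $\varepsilon^{1-m}$. So we may assume $\varepsilon=1$. Put
$$\mu=\mu_V,\qquad B'_a=B(a,4N+1),\qquad \mu_a=\mu(B'_a),\qquad S_a=\int_{B'_a}T\,d\mu .$$

*Step 1: tilt is controlled by minors.* Let $\lambda_1\ge\dots\ge\lambda_N\ge0$ be the eigenvalues of $S_a$. Each is at most $\mu_a$, and their sum is $m\mu_a$. Hence $\lambda_m\ge\mu_a/N$.

Let $P_a$ be spanned by orthonormal eigenvectors for $\lambda_1,\dots,\lambda_m$. Since $|T-P_a|^2=2m-2\operatorname{tr}(TP_a)$,
$$t_a:=\int_{B'_a}|T-P_a|^2\,d\mu=2\sum_{i>m}\lambda_i\le2N\lambda_{m+1}.$$
The $(m+1)$-st elementary symmetric function of the eigenvalues is the sum of the principal minors of order $m+1$. Therefore
$$\mu_a^m\,t_a\le C\lambda_1\cdots\lambda_{m+1}\le C\sum_\pi\det(\pi S_a\pi^{\mathsf t}),\tag{3.1}$$
where $\pi$ ranges over the coordinate projections $\mathbb R^N\to\mathbb R^{m+1}$.

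*Step 2: summing the minors.* Fix $\pi$. Fix also $\rho\in C_c^\infty(\mathbb R^{m+1})$ with $\rho\ge0$ and $\rho=1$ on $B(0,4N+2)$. Define
$$\Phi(y)=\int\rho(y-\pi x)\,\pi T(x)\pi^{\mathsf t}\,d\mu(x).$$
Since $V$ has compact support, we may test $\delta V$ with the fields $x\mapsto\rho(y-\pi x)\pi^{\mathsf t}e_i$. This gives
$$\operatorname{div}\Phi(y)=-\int\rho(y-\pi x)\,\pi\,d(\delta V)(x),$$
so $\int|\operatorname{div}\Phi|\le C\Lambda$.

By bounded overlap of the balls $B'_a$, we have the inequality of quadratic forms
$$\sum_{a:\,|y-\pi a|\le1}\pi S_a\pi^{\mathsf t}\le C\,\Phi(y).$$
On positive semidefinite $(m+1)\times(m+1)$ matrices, $\det^{1/(m+1)}$ is superadditive by Minkowski's inequality. Hence its power $\det^{1/m}$ is superadditive and monotone. Apply this to the last inequality and integrate in $y$. By (S),
$$\sum_a\det(\pi S_a\pi^{\mathsf t})^{1/m}\le C\int(\det\Phi)^{1/m}\le C\Lambda^{1+1/m}.$$
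Together with (3.1), this yields
$$\sum_a\mu_a\,t_a^{1/m}\le C\Lambda^{1+1/m}.\tag{3.2}$$

*Step 3: conclusion.* Let $c_0$ be $e^{-1}$ times the volume of the unit $m$-ball. If $\mu_a\ge c_0$, Hölder's inequality gives
$$\int_{B_a}|T-P_a|^{2/m}d\mu\le\mu_a^{1-1/m}t_a^{1/m}\le C\mu_at_a^{1/m}.$$
These terms are controlled by (3.2).

If $\mu_a<c_0$, then $B_a\subset E:=\{x:\mu(B(x,1))<c_0\}$. At $\mu$-almost every $x\in E$ the density is at least 1. By (M) there is then $r\in(0,1)$ with $\mu(B(x,r))<\|\delta V\|(B(x,r))$. The Besicovitch covering theorem gives $\mu(E)\le C\Lambda$. The remaining terms therefore sum to at most $C\Lambda$. ∎

## 4. Approximation on a translated grid

Consider the cubical grid with vertex set $z+\varepsilon\mathbb Z^N$. For a $k$-face $\sigma$, let $\sigma^*$ be the $(N-k)$-cube of side $\varepsilon$ that is orthogonal to $\sigma$ and has the same centre. These cubes are the faces of the dual grid, and $\omega^*\subset\sigma^*$ exactly when $\sigma\subset\omega$.

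Let $A$ be a compactly supported rectifiable $m$-chain of finite mass, with multiplicity $\theta_A\in\{0,1\}$. For $n$-faces $\sigma$, set
$$A\cdot\sigma=\sum_{x\in\sigma}\theta_A(x)\ \bmod 2,\qquad D_\varepsilon A=\sum_\sigma(A\cdot\sigma)\,[\sigma^*].$$
By the area formula these are well defined, and additive in $A$, for almost every $z$. For an $(n+1)$-face $\omega$,
$$\text{the coefficient of }\omega^*\text{ in }\partial D_\varepsilon A\text{ is }\sum_{\sigma\subset\omega}A\cdot\sigma.\tag{4.1}$$

The chain $D_\varepsilon A$ depends periodically on $z$. We write $\mathbb E$ for the mean over a period. The next lemma is a form of the deformation theorem of [W2]; we include a proof.

**Lemma 6.** *With $\varepsilon_j=2^{-j}\varepsilon$,*
$$\mathbb E\,\mathcal F(A-D_\varepsilon A)\le C\varepsilon\,\mathbf M(A)+C\sum_{j\ge1}\varepsilon_j\,\mathbb E\,\mathbf M(\partial D_{\varepsilon_j}A).$$

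*Proof.* The area formula for the projections onto coordinate $m$-planes gives
$$\mathbb E\,\mathbf M(D_\varepsilon A)\le C\,\mathbf M(A).\tag{4.2}$$

*Step 1: $\mathbb E\,\mathcal F(A-D_\varepsilon A)\to0$ as $\varepsilon\to0$.* The chain $A$ is a limit in mass of finite sums of compact embedded $C^1$ $m$-discs. By (4.2) and additivity, we may assume that $A$ is one such disc.

For $0<\eta<\varepsilon/2$, define $\psi:\mathbb R\to\mathbb R$ by
$$\psi(t)=\frac{\varepsilon t}{2\eta}\ \text{ on }[-\eta,\eta],\qquad \psi=\frac\varepsilon2\ \text{ on }[\eta,\varepsilon-\eta],\qquad\psi(t+\varepsilon)=\psi(t)+\varepsilon .$$
Let $H(x)_i=z_i+\psi(x_i-z_i)$, so that $|H(x)-x|\le C\varepsilon$.

The spatial derivative of $(1-t)x+tH(x)$ is diagonal, with entries $\ell_i=1-t+t\psi'(x_i-z_i)\ge0$. As functions of $z$, these entries are independent and have mean 1. The Jacobian on any $k$-plane is at most $\sum_{|I|=k}\prod_{i\in I}\ell_i$, which has mean $\binom Nk$. The homotopy formula therefore gives
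$$\mathbb E\,\mathcal F(A-H_\#A)\le C\varepsilon\big(\mathbf M(A)+\mathbf M(\partial A)\big),\tag{4.3}$$
uniformly in $\eta$.

For almost every $z$, the disc misses the $(n-1)$-faces, its boundary misses the $n$-faces, and it meets the $n$-faces transversally. Fix such a $z$ and take $\eta$ small. Then $H$ maps the disc into the $m$-skeleton of the dual grid. The preimage under $H$ of an interior point of $\sigma^*$ is obtained by shrinking and translating $\sigma$ by $O(\eta)$. It therefore meets the disc in as many points as $\sigma$ does. Thus $H_\#A=D_\varepsilon A$ for all small $\eta$.

By Fatou's lemma, (4.3) holds with $D_\varepsilon A$ in place of $H_\#A$. This completes Step 1.

*Step 2: consecutive scales.* Let $\gamma:\mathbb R\to\mathbb R$ be the continuous function that equals $(2k+1)\varepsilon$ on $[(2k+\frac12)\varepsilon,(2k+\frac32)\varepsilon]$ for $k\in\mathbb Z$ and is affine on the intervening intervals. Put $G(x)_i=z_i+\gamma(x_i-z_i)$. Then $\operatorname{Lip}G\le2$ and $|G(x)-x|\le C\varepsilon$.

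If an $n$-face $\sigma$ of the grid $z+\varepsilon\mathbb Z^N$ lies in an $n$-face $\hat\sigma$ of the grid $z+2\varepsilon\mathbb Z^N$, then $G$ maps $\sigma^*$ bijectively onto $\hat\sigma^*$. Otherwise $G$ collapses $\sigma^*$ to a lower-dimensional cube. Hence $G_\#D_\varepsilon A=D_{2\varepsilon}A$ for almost every $z$. The homotopy formula gives
$$\mathcal F(D_{2\varepsilon}A-D_\varepsilon A)\le C\varepsilon\big(\mathbf M(D_\varepsilon A)+\mathbf M(\partial D_\varepsilon A)\big).$$
Apply this at each scale $\varepsilon_j$, take means and sum. The lemma follows from (4.2) and Step 1. ∎

## 5. Parity of intersection numbers

Let $V,W$ be compactly supported integral $m$-varifolds with finite first variation. Put
$$A=[V]-[W]=[V+W],\qquad\mu=\mu_V+\mu_W,\qquad\beta=\|\delta V\|+\|\delta W\|.$$
Let $T$ be the tangent plane of $V+W$. It agrees $\mu_V$-almost everywhere with the tangent plane of $V$, and likewise for $W$. Suppose that
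$$\mu_V-\mu_W=f+\operatorname{div}g,$$
where $f$ is a finite signed measure and $g$ is a finite vector measure.

In this section we work at unit scale, with $Q=[0,1]^N$ and $B=B(0,4N)$.

**Lemma 7.** *Let $P$ be any $m$-plane, and put $\mathcal E=\int_B|T-P|\,d\mu+\beta(B)$.*

(a) *For each $n$-face $\sigma$ of $Q$,*
$$\mathcal L^N\{z\in Q:A\cdot(\sigma+z)\ne0\}\le C\big(\mathcal E+|f|(B)+|g|(B)\big).$$

(b) *For each $(n+1)$-face $\omega$ of $Q$,*
$$\mathcal L^N\Big\{z\in Q:\sum_{\sigma\subset\omega}A\cdot(\sigma+z)\ne0\Big\}\le C\,\mathcal E.$$

(c) *If $m=1$, then (b) also holds with $\int_B|T-P|^2d\mu+\beta(B)$ in place of $\mathcal E$.*

*Proof.* *Step 1: signed intersection numbers.* Let $\xi$ be a unit $m$-vector orienting $P$. Choose a Borel unit orientation $\tau(x)$ of $T(x)$ with $\langle\tau,\xi\rangle\ge0$. In terms of the principal angles $\alpha_i$ between $T$ and $P$,
$$|\tau-\xi|^2=2\Big(1-\prod\cos\alpha_i\Big)\le2\sum\sin^2\alpha_i=|T-P|^2.$$

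For a $k$-face $\sigma$ of $Q$, let $\check\sigma$ be $\mathcal H^k$ restricted to $-\sigma$. If the vector $q$ is parallel to $\sigma$, then $\partial_q\check\sigma$ is a measure of mass at most $C|q|$.

Let $\sigma$ be an $n$-face, and let $I$ be the set of the $m$ coordinate directions normal to it. Write $\tau_I,\xi_I$ for the corresponding components of $\tau,\xi$. Define
$$u^V_\sigma(z)=\sum_{x\in\sigma+z}\theta_V(x)\operatorname{sign}\tau_I(x),$$
and define $u^W_\sigma$ in the same way.

The Jacobian on $T$ of the coordinate projection $\pi_I$ is $|\tau_I|$. By the area formula, $u^V_\sigma$ is an integer-valued $L^1$ function, and
$$u^V_\sigma=(\tau_I\mu_V)*\check\sigma.\tag{5.1}$$
For almost every $z$, the face $\sigma+z$ misses the points of the varifolds at which $\tau_I=0$. So for almost every $z$,
$$A\cdot(\sigma+z)\equiv u^V_\sigma(z)\pm u^W_\sigma(z)\pmod 2.\tag{5.2}$$

*Step 2: two identities.* For $v\in P$, put $b^v=(P-T)v$. Since $v=Tv+b^v$,
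$$\partial_v\mu_V=\operatorname{div}(b^v\mu_V)-v\cdot\delta V,\qquad|b^v|\le|v|\,|T-P|.\tag{5.3}$$

Next, for $l=1,\dots,N$ there is a decomposition
$$\xi_Ie_l=p_l+q_l,\qquad p_l\in P,\quad q_l\text{ parallel to }\sigma,\quad|p_l|+|q_l|\le C.\tag{5.4}$$
Indeed, $\pi_I|_P$ has determinant $\xi_I$ in oriented orthonormal bases. Take $p_l=\operatorname{adj}(\pi_I|_P)\,\pi_Ie_l$. Then $\pi_I(\xi_Ie_l-p_l)=0$, as required. The bound in (5.4) holds even when $P$ is not transverse to $\sigma$.

*Step 3: a weak Poincaré inequality along $P$.* Let $\Gamma$ be the fundamental solution of the Laplacian on $P\cong\mathbb R^m$. Let $\zeta$ be a fixed smooth radial cutoff, compactly supported in the open unit ball of $P$ and equal to 1 near 0. Put $K=\zeta\nabla\Gamma$. Then, on $P$,
$$\operatorname{div}K=\delta_0-\kappa,\qquad\kappa=-\nabla\zeta\cdot\nabla\Gamma\in C_c^\infty(P).$$
We regard $K$ and $\kappa$ as measures on $\mathbb R^N$ carried by $P$.

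Let $v_1,\dots,v_m$ be an orthonormal basis of $P$, and let $Q^+$ be the 1-neighbourhood of $Q$. Suppose smooth functions on $\mathbb R^N$ satisfy
$$\partial_{v_i}w=\sum_j\partial_{v_j}X_{ij}+Y_i\qquad(1\le i\le m).\tag{5.5}$$
We claim that for every $\lambda>0$,
$$\mathcal L^N\{z\in Q:|w-w*\kappa|>\lambda\}\le\frac C\lambda\int_{Q^+}(|X|+|Y|).\tag{5.6}$$

To see this, write
$$w-w*\kappa=\sum_{i,j}(\partial_{v_j}K_i)*X_{ij}+\sum_iK_i*Y_i.$$
The kernels $K_i$ are integrable on $P$. The distribution $\partial_{v_j}K_i$ is $\zeta\,\partial_{v_i}\partial_{v_j}\Gamma$ plus a test function. It therefore has bounded Fourier transform on $P$, and (CZ) applies to it. All these kernels are supported in the unit ball. Apply the weak $(1,1)$ bound on each affine plane parallel to $P$, and integrate over $P^\perp$. This proves (5.6).

*Step 4: replacing the intersection number by an average.* Define $h_\sigma=\xi_I\,\check\sigma*\kappa$. By (5.4),
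$$\partial_lh_\sigma=\check\sigma*\partial_{p_l}\kappa+(\partial_{q_l}\check\sigma)*\kappa.$$
Thus $h_\sigma$ is a $BV$ function on $\mathbb R^N$, with $\|h_\sigma\|_{BV}\le C$ and support in $B(0,\sqrt N+1)$. We claim that
$$\mathcal L^N\{z\in Q:|u^V_\sigma-\mu_V*h_\sigma|>\lambda\}\le C\mathcal E/\lambda,\tag{5.7}$$
and likewise for $W$.

Let $w=\xi_I\,\mu_V*\check\sigma$, so that $w*\kappa=\mu_V*h_\sigma$. For a unit vector $v\in P$, (5.3) and (5.4) give
$$\partial_vw=\sum_l\partial_{p_l}\big[(b^v_l\mu_V)*\check\sigma\big]+\sum_l(b^v_l\mu_V)*\partial_{q_l}\check\sigma-\xi_I(v\cdot\delta V)*\check\sigma.$$
Since $p_l\in P$, this is a system of the form (5.5) in which $X$ and $Y$ are measures. Their total variation on the 2-neighbourhood of $Q$ is at most $C\mathcal E$, because $2\sqrt N+2<4N$. By (5.1), the same bound holds for the measure
$$u^V_\sigma-w=\big((\tau_I-\xi_I)\mu_V\big)*\check\sigma.$$

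Mollify these identities in $\mathbb R^N$ at a scale less than 1. Apply (5.6) to the mollification of $w$, and Chebyshev's inequality to that of $u^V_\sigma-w$. This proves (5.7) for the mollifications of $u^V_\sigma-\mu_V*h_\sigma$, with a uniform constant. That function is in $L^1$, so its mollifications converge to it almost everywhere. Fatou's lemma gives (5.7).

*Step 5: proof of (a).* We have
$$(\mu_V-\mu_W)*h_\sigma=f*h_\sigma+\sum_lg_l*\partial_lh_\sigma.$$
The $L^1(Q)$ norm of this function is therefore at most $C(|f|(B)+|g|(B))$.

If $A\cdot(\sigma+z)\ne0$, then $|u^V_\sigma(z)-u^W_\sigma(z)|\ge1$ by (5.2). So at least one of
$$|u^V_\sigma-\mu_V*h_\sigma|,\qquad|u^W_\sigma-\mu_W*h_\sigma|,\qquad|(\mu_V-\mu_W)*h_\sigma|$$
exceeds $1/4$ at $z$. Now (a) follows from (5.7) and Chebyshev's inequality.

*Step 6: proof of (b).* Put $u_\sigma=u^V_\sigma+u^W_\sigma$. Let $J$ be the set of the $m-1$ coordinate directions normal to $\omega$, and let $e_J$ be the corresponding unit $(m-1)$-vector. Define $v\in\mathbb R^N$ by
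$$v\cdot y=\langle\xi,e_J\wedge y\rangle\qquad(y\in\mathbb R^N).$$
Then $v\in P$, $|v|\le1$, and $v$ is parallel to $\omega$. For $j\notin J$ we have $v\cdot e_j=\pm\xi_{J\cup\{j\}}$.

For $j\notin J$, the derivative $\partial_j\check\omega$ is the difference of the measures $\check\sigma$ for the two faces of $\omega$ normal to $e_j$. These faces have $I=J\cup\{j\}$. Hence there are signs $s_\sigma$ such that
$$\sum_{\sigma\subset\omega}s_\sigma h_\sigma=\partial_v\check\omega*\kappa.$$
By (5.3), applied to $V$ and to $W$,
$$\sum_{\sigma\subset\omega}s_\sigma\,\mu*h_\sigma=\sum_l(b^v_l\mu)*\partial_l(\check\omega*\kappa)-\big(v\cdot(\delta V+\delta W)\big)*\check\omega*\kappa.\tag{5.8}$$

If $v=0$, this vanishes. Otherwise choose $j$ with $|v\cdot e_j|\ge|v|/\sqrt N$, and use (5.4) with $I=J\cup\{j\}$. The vectors $q_l$ are parallel to $\omega$, and
$$\xi_I\,\partial_l(\check\omega*\kappa)=\check\omega*\partial_{p_l}\kappa+(\partial_{q_l}\check\omega)*\kappa.$$
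So $\partial_l(\check\omega*\kappa)$ is a measure of mass at most $C/|v|$. Since $|b^v|\le|v||T-P|$, the function (5.8) has $L^1(Q)$ norm at most $C\mathcal E$.

Combining this with (5.7), we find that the integer $\sum_{\sigma\subset\omega}s_\sigma u_\sigma(z)$ vanishes for all $z\in Q$ outside a set of measure $C\mathcal E$. By (5.2), this proves (b).

*Step 7: proof of (c).* If $m=1$, then $\omega=Q$. By (5.1), with suitable signs,
$$\sum_{\sigma\subset\omega}s_\sigma u_\sigma=\operatorname{div}(\tau\mu)*\check\omega.$$
Here $T\xi=\langle\tau,\xi\rangle\tau$, so $|\tau-T\xi|=1-\langle\tau,\xi\rangle\le|T-P|^2$. Moreover,
$$\operatorname{div}(\tau\mu)=\operatorname{div}\big((\tau-T\xi)\mu\big)-\xi\cdot(\delta V+\delta W).$$
All first derivatives of $\check\omega$ are measures of mass at most $C$. Hence the integer-valued function $\sum s_\sigma u_\sigma$ has $L^1(Q)$ norm at most $C\big(\int_B|T-P|^2d\mu+\beta(B)\big)$. This proves (c). ∎

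## 6. Proof of Theorem 1

Keep the notation $A,\mu,\beta$ of §5, and put $d=d(V,W)\le\Lambda$. If $d=0$, then $V=W$, so assume $d>0$.

Embed $C^1_c$ in $C_0(\mathbb R^N)\times C_0(\mathbb R^N;\mathbb R^N)$, with the maximum norm, by $\varphi\mapsto(\varphi,\nabla\varphi)$. The Hahn–Banach and Riesz theorems give measures $f,g$ with
$$\mu_V-\mu_W=f+\operatorname{div}g,\qquad(|f|+|g|)(\mathbb R^N)=d.\tag{6.1}$$

Let $0<\varepsilon\le1$. Since $\Lambda\ge1$, Proposition 5 applied to $V+W$ gives planes $P_a$ with
$$\sum_a\Big(\int_{B_a}|T-P_a|^{2/m}d\mu+\varepsilon\beta(B_a)\Big)\le C\varepsilon^{1/m}\Lambda^{1+1/m}.\tag{6.2}$$

For each $a\in\varepsilon\mathbb Z^N$, apply Lemma 7 with $P=P_a$ after the change of variables $x\mapsto(x-a)/\varepsilon$. This change multiplies the masses of $\mu$ and $f$ by $\varepsilon^{-m}$, that of $\beta$ by $\varepsilon^{1-m}$, and that of $g$ by $\varepsilon^{-m-1}$.

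For $z\in\varepsilon Q$, every face of the grid is a face of some cube $a+z+\varepsilon Q$, and its dual cube then lies in $B_a$. So Lemma 7(a) gives, for every Borel set $Y$,
$$\mathbb E\,\mu_{D_\varepsilon A}(Y)\le C\sum_{a:\,B_a\cap Y\ne\emptyset}\int_{B_a}|T-P_a|\,d\mu+C\varepsilon\Lambda+\frac{Cd}\varepsilon.\tag{6.3}$$
Here $\mu_{D_\varepsilon A}$ is the mass measure of the chain $D_\varepsilon A$.

For $m\ge2$ we have $|T-P_a|\le C|T-P_a|^{2/m}$. Use (4.1) and (6.2), together with Lemma 7(b) if $m\ge2$ and Lemma 7(c) if $m=1$. In both cases,
$$\varepsilon\,\mathbb E\,\mathbf M(\partial D_\varepsilon A)\le C\varepsilon^{1/m}\Lambda^{1+1/m}.\tag{6.4}$$
This holds for every $\varepsilon\le1$. Summing the geometric series in Lemma 6, we obtain
$$\mathbb E\,\mathcal F(A-D_\varepsilon A)\le C\varepsilon^{1/m}\Lambda^{1+1/m}.\tag{6.5}$$

### The case $m\ge2$

By (6.2), (6.3) with $Y=\mathbb R^N$, and (6.5),
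$$\mathcal F(A)\le\mathbb E\,\mathcal F(A-D_\varepsilon A)+\mathbb E\,\mathbf M(D_\varepsilon A)\le C\Big(\varepsilon^{1/m}\Lambda^{1+1/m}+\frac d\varepsilon\Big).$$
Take $\varepsilon=d^{m/(m+1)}/\Lambda$, which is at most 1. Both terms then equal $\Lambda d^{1/(m+1)}$, as required.

### The case $m=1$

In the rest of this section, constants may depend on $\Lambda$. Since $\mathcal F(A)\le\Lambda$, we may assume $d\le1$. We need two preliminary facts.

First, (6.4) and (6.5) show that $A$ is a flat limit of chains whose boundaries have mass at most $C$. By lower semicontinuity, $\partial A$ is the chain of a finite set $Z$ with at most $C$ points.

Second,
$$\mu(B(x,r))\le3\Lambda r\qquad\text{for all }x\text{ and }r.\tag{6.6}$$
To see this, test the first variation with $X(y)=(y-x)/(r^2+|y-x|^2)^{1/2}$. This field has length at most 1. Its divergence along any line is at least $r^2(r^2+|y-x|^2)^{-3/2}$, which is positive everywhere and at least $1/(3r)$ on $B(x,r)$.

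Now take $\varepsilon=d^{1/2}$. Let $L\ge1$, and put $Y=\{x:\operatorname{dist}(x,Z)\le L\varepsilon\}$. The constants in (6.7) and (6.8) below are independent of $L$.

By (6.6), the sum of $\mu(B_a)$ over the balls that meet $Y$ is at most $CL\varepsilon$. By (6.2), $\sum_a\int_{B_a}|T-P_a|^2d\mu\le C\varepsilon$. So (6.3) and the Cauchy–Schwarz inequality give
$$\mathbb E\,\mu_{D_\varepsilon A}(Y)\le C\sqrt L\,\varepsilon,\qquad\mathbb E\,\mathbf M(D_\varepsilon A)\le C\sqrt\varepsilon.\tag{6.7}$$

By Markov's inequality, there is one $z$ for which the three bounds in (6.5) and (6.7) hold without $\mathbb E$, with their constants multiplied by 4. For this $z$, write $A=D_\varepsilon A+R+\partial S$ with $\mathbf M(R)+\mathbf M(S)\le C\varepsilon$. Then $A_1=D_\varepsilon A+R$ satisfies
$$\partial A_1=[Z],\qquad\mu_{A_1}(Y)\le C\sqrt L\,\varepsilon,\qquad\mathbf M(A_1)\le C\sqrt\varepsilon.\tag{6.8}$$

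Fix $L=L(N,\Lambda)$ so large that $C\sqrt L<L$ in (6.8). If $Z\ne\emptyset$, slice $A_1$ by the distance to $Z$. For some $s\in(0,L\varepsilon)$ the slice has mass less than 1. It is a mod 2 chain of dimension 0, so it vanishes. Hence the restriction $A_2$ of $A_1$ to $\{\operatorname{dist}(\cdot,Z)>s\}$ is a cycle, and $\mathbf M(A_1-A_2)\le L\varepsilon$. If $Z=\emptyset$, take $A_2=A_1$.

The isoperimetric inequality gives $\mathcal F(A_2)\le C\,\mathbf M(A_2)^2\le C\varepsilon$. Therefore
$$\mathcal F(A)\le\mathbf M(S)+\mathbf M(A_1-A_2)+\mathcal F(A_2)\le C\varepsilon=Cd^{1/2}.\qquad∎$$

## 7. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* Fix $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on $\Omega'$. Put $\Omega_s=\{\chi>s\}$ for $0<s<1$. In this proof, constants may depend on $\chi$.

We use a standard truncation. Let $\nu$ be a finite measure on $\Omega$. Let $G$ be a vector measure with $|G|\le\nu$ whose divergence in $\Omega$ is a finite measure. If $s\mapsto\nu(\Omega_s)$ is differentiable at $s$, then
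$$\big|\operatorname{div}(1_{\Omega_s}G)-1_{\Omega_s}\operatorname{div}G\big|(\mathbb R^N)\le C\,\Big|\frac d{ds}\nu(\Omega_s)\Big|.\tag{7.1}$$
Indeed, let $\gamma_j$ increase smoothly from 0 to 1 on $[s,s+1/j]$, with $\gamma_j'\le2j$. Then (7.1) follows on letting $j\to\infty$ in
$$\operatorname{div}(\gamma_j(\chi)G)-\gamma_j(\chi)\operatorname{div}G=\gamma_j'(\chi)\nabla\chi\cdot G.$$

Put $d=d_\Omega(V,W)$, which we may assume is positive. As in (6.1), write $\mu_V-\mu_W=f+\operatorname{div}g$ in $\Omega$ with $(|f|+|g|)(\Omega)=d$. In particular, $\operatorname{div}g$ is a finite measure. By Chebyshev's inequality there is $s\in(0,1)$ with
$$\Big|\frac d{ds}(\mu_V+\mu_W)(\Omega_s)\Big|\le3\Lambda,\qquad\Big|\frac d{ds}|g|(\Omega_s)\Big|\le3d.$$

Let $V',W'$ be the restrictions of $V,W$ to $\Omega_s$. They are compactly supported integral varifolds in $\mathbb R^N$. Applying (7.1) to the rows of $T\mu_V$ and $T\mu_W$ shows that their masses and first variations total at most $C\Lambda$. Applying (7.1) to $g$ shows that $d(V',W')\le Cd$.

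Since $V',W'$ agree with $V,W$ in $\Omega'$,
$$\mathcal F_{\Omega'}([V]-[W])\le\mathcal F([V']-[W']).$$
Theorem 1 completes the proof. ∎

*Proof of Corollary 3.* Let $\Omega'\Subset\Omega\Subset U$. Since $\mu_{V_i}\to\mu_V$, the masses $\mu_{V_i}(\Omega)$ are bounded, and $d_\Omega(V_i,V)\to0$ by the Arzelà–Ascoli theorem.

In case (a), $V$ is integral by Allard's closure theorem [A1, 6.4], which says that a limit of integral varifolds satisfying (1) is integral. Also $\|\delta V\|(\Omega)<\infty$ by lower semicontinuity.

In both cases, Theorem 2 now gives $\mathcal F_{\Omega'}([V_i]-[V])\to0$. The boundaries converge because $\partial$ is continuous in the flat topology. ∎

## 8. Proof of Theorem 4

Let $\mathsf H\subset\mathbb R^2$ be the union of the edges of the tiling by regular hexagons of side 1. It is stationary, and its mod 2 boundary is its set of vertices. For large $k$, put
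$$\Sigma_k=(\mathsf H\cap B(0,k))\times[0,k]^{m-1}\subset\mathbb R^{m+1}\subset\mathbb R^N.$$
The network $\mathsf H\cap B(0,k)$ has length $O(k^2)$. It has first variation $O(k)$, since only $O(k)$ edges meet the circle $\partial B(0,k)$. So $\Sigma_k$ has area $O(k^{m+1})$ and first variation $O(k^m)$.

For $h>0$, let $V$ be the multiplicity-one varifold of $h\Sigma_k$, and let $W$ be its translate by $\frac h2e_1$. Then
$$\mu_V(\mathbb R^N)\le Ck^{m+1}h^m,\qquad\|\delta V\|(\mathbb R^N)\le Ck^mh^{m-1},\qquad d(V,W)\le C(kh)^{m+1}.\tag{8.1}$$

Let $A=[V]-[W]$. We claim that
$$\mathcal F(A)\ge c\,k^{m+1}h^m.\tag{8.2}$$
The vertices of $\mathsf H$ and of $\mathsf H+\frac12e_1$ are at mutual distance at least $\frac12$. So there are at least $ck^{m+1}$ disjoint balls of radius $h/4$ in each of which $\partial A$ is a flat $(m-1)$-disc through the centre.

Suppose $A=R+\partial S$ with $\mathbf M(R)<\infty$. Then $\partial R=\partial A$. Let $B(x,h/4)$ be one of the balls, and let $R_s$ be the restriction of $R$ to $B(x,s)$. For almost every $s<h/4$,
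$$\partial R_s=\Delta_s+L_s,$$
where $\Delta_s$ is the flat disc of radius $s$ and $L_s$ is the slice of $R$ by the sphere.

Orthogonal projection onto the $(m-1)$-plane of $\Delta_s$ annihilates the $m$-chain $R_s$. It therefore maps $L_s$ to $\Delta_s$, and so $\mathbf M(L_s)\ge cs^{m-1}$. Integrating in $s$ gives $\mu_R(B(x,h/4))\ge ch^m$. Summing over the balls proves (8.2).

By (8.1) and (8.2),
$$\mathcal F([V]-[W])\ge c\,(k^mh^{m-1})\,d(V,W)^{\frac1{m+1}}.\tag{8.3}$$

If $m\ge2$, define $h$ by $k^mh^{m-1}=c_1\Lambda$, where $c_1=c_1(N)$ is small, and let $k\to\infty$. Then $kh\to0$. By (8.1), the hypothesis of Theorem 1 holds for large $k$, and $d(V,W)\to0$.

If $m=1$, fix a large $k$ and let $h\to0$. The masses and first variations stay below a constant $\Lambda_0$, and $d(V,W)\to0$.

In both cases (8.3) is the required inequality. ∎

For $m\ge2$ these examples have $\mathbf M(\partial[V])\ge ck^{m+1}h^{m-1}=cc_1\Lambda k\to\infty$, as asserted in §1. Also, since $W$ is a translate of $V$, the last bound in (8.1) holds for the bounded-Lipschitz distance between $V$ and $W$ as measures on the Grassmann bundle. So the exponent $1/(m+1)$ cannot be improved even with that stronger distance.
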